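# A sharp growth inequality for the extended centre of a prime algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Smoktunowicz proved that a finitely generated prime non-PI algebra $A$ without nonzero locally nilpotent ideals satisfies $\operatorname{GKdim}A\ge 2+\operatorname{trdeg}Z$, where $Z$ is its extended centre. We prove an inequality of growth functions, with optimal leading constant, that needs no hypothesis on ideals and contains their theorem. We then determine, for every field extension, exactly which upper bounds on growth are compatible with that extended centre. We also show that an algebra of quadratic growth has only finitely many non-PI prime quotients and has finite classical Krull dimension.

## 1. Introduction

Algebras are associative and unital, and $K$ is an arbitrary field. A *frame* of a finitely generated $K$-algebra $A$ is a finite-dimensional generating subspace $V$ containing $1$. Put
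$$\gamma(n)=\dim_K V^n,\qquad \operatorname{GKdim}A=\limsup_{n\to\infty}\frac{\log\gamma(n)}{\log n}.$$
If $A$ is prime, $Z=Z(A)$ denotes its extended centre (extended centroid).

### Previous results

Smith and Zhang [SZ] proved $\operatorname{GKdim}A\ge 2+\operatorname{trdeg}_K Z$ for finitely generated non-PI domains. For a finitely generated prime non-PI algebra $A$, the best results I know are those of Bell and Smoktunowicz [BS1, Theorems 1.1, 1.3, 1.4]:

* If $A$ has no nonzero locally nilpotent ideal, then $\operatorname{GKdim}A\ge 2+\operatorname{trdeg}_K Z$.
* If $A$ has quadratic growth, then $Z$ is algebraic over $K$. (Their arXiv abstract announces finiteness. The theorem states algebraicity and gives no bound on the degree.)
* There is such an $A$ with $\operatorname{GKdim}A=2$ and $\operatorname{trdeg}_K Z=\infty$.

Their proof uses a bound $\dim V^nuV^n>Cn^2$ for large $n$, where $C$ depends on the element $u\neq0$.

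More is known for graded algebras. In a prime non-PI graded algebra of quadratic growth generated in degree one, every nonzero homogeneous ideal has growth at least $n^2/2-O(n)$, and the nonzero primes with quotient of GK dimension two have nonzero intersection [BS2, Theorems 1.3, 1.4]. Chains of primes in certain $\mathbb Z$-graded algebras of quadratic growth are treated in [GLSZ].

### New results

We measure the part of $Z$ visible inside $V^m$ by
$$\zeta(m)=\max_{0\ne u\in A}\dim_K(Zu\cap V^m).$$
This function is nondecreasing, and its supremum is $[Z:K]\in\mathbb N\cup\{\infty\}$.

**Theorem 1.** *Let $A$ be any finitely generated prime non-PI algebra, with frame $V$. There is an integer $c\ge0$ such that*
$$\gamma(m+n+c)\ \ge\ \binom{n+2}{2}\,\zeta(m)\qquad\text{for all } m,n\ge0 .$$
*One can take $c=0$ if $A$ does not embed in a simple Artinian ring.*

To pass to GK dimension, let $u\ne0$. Let $\nu_u(n)$ be the largest $k$ for which there is a nonzero product
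$$a_0ua_1u\cdots ua_k,\qquad a_i\in V^{n_i},\qquad k+n_0+\dots+n_k\le n. \tag{1}$$
Define
$$\theta(u)=\limsup_{n\to\infty}\frac{\log\nu_u(n)}{\log n},\qquad \theta(A)=\inf_{u\ne0}\theta(u)\in[0,1].$$
These numbers do not depend on the frame.

**Theorem 2.** *Let $A$ be any finitely generated prime non-PI algebra. For every integer $d$ with $0\le d\le\operatorname{trdeg}_K Z$,*
$$\operatorname{GKdim}A\ \ge\ 2+\theta(A)\,d .$$
*If $A$ has no nonzero locally nilpotent ideal, then $\theta(A)=1$.*

*For every $\theta\in[0,1]$ and every integer $d\ge0$, equality is attained by an algebra with $\theta(A)=\theta$, with $\operatorname{trdeg}_K Z=d$, and with a nonzero locally nilpotent ideal.*

The main theorem of [BS1] is therefore contained in the case $\theta(A)=1$, and that case alone covers strictly more algebras.

Now let $F/K$ be a field extension and let $f:\mathbb N\to(0,\infty)$ be any function. Say that $A$ *realizes* $(F,f)$ if $A$ is a finitely generated prime non-PI $K$-algebra, $Z(A)\cong F$ over $K$, and $\gamma(n)=O(f(n))$ for some frame.

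**Theorem 3.**

**(a)** *The pair $(F,f)$ is realized by some algebra if and only if $F$ is countably generated as a field over $K$, and $\liminf f(n)/n^2$ is nonzero when $[F:K]<\infty$ and infinite when $[F:K]=\infty$.*

**(b)** *It is realized by an algebra without nonzero locally nilpotent ideals if and only if, in addition, $\liminf f(n)/n^{d+2}>0$ for every integer $0\le d\le\operatorname{trdeg}_K F$. The algebra can then be chosen without nonzero nil ideals.*

For example, every countably generated extension of finite transcendence degree $d\ge1$ occurs in (b) with growth $O(n^{d+2})$. For $d=0$, only the finite extensions do.

The next theorem assumes neither primeness nor a grading. For a prime ideal $P$, put $w(P)=[Z(A/P):K]$ if $A/P$ is not PI, and $w(P)=1$ otherwise.

**Theorem 4.** *Let $A$ be any finitely generated algebra with $\kappa=\liminf\gamma(n)/n^2<\infty$. Then*
$$\sum_{P\text{ prime},\ \operatorname{GKdim}A/P\ge2}w(P)\ \le\ 2\kappa .$$
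*In particular, the classical Krull dimension of $A$ is at most $2\kappa+1$. If $A$ is prime and not PI, then $[Z:K]\le2\kappa$.*

Example 10 shows that the leading constant in Theorem 1 and the constant $2$ in Theorem 4 are optimal.

All the lower bounds come from one estimate, which is uniform in $u$. Write
$$M_n(u)=\sum_{i+j\le n}V^iuV^j .$$

**Theorem 5.** *Let $B$ be an infinite-dimensional prime algebra over a field $F$, with frame $V$. For all $0\ne u\in B$ and $n\ge0$, the following hold.*

1. *If $B$ does not embed as a ring in a simple Artinian ring, then $\dim_F M_n(u)\ge\binom{n+2}{2}$.*
2. *If $B$ embeds in $\operatorname{Mat}_s(D)$ for a division ring $D$, then $\dim_F M_{n+2s}(u)\ge\dim_F V^n$.*

## 2. Standard facts

**(F1)** ([Ma]; [BMM, §2.3].) Let $A$ be prime. Then $Z$ is a field, and the central closure $ZA$ is a prime $Z$-algebra containing $A$. For each $z\in Z$, the ideal $\{a\in A:za\in A\}$ is nonzero. Every bimodule map from a nonzero ideal of $A$ to $A$ is multiplication by a unique element of $Z$.

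By primeness, finitely many elements $z_i\in Z$ therefore admit a common nonzero ideal $I$ with $z_iI\subseteq A$. This gives $\sup_m\zeta(m)=[Z:K]$.

**(F2)** (Bergman; [KL, Lemma 2.4 and the proof of Theorem 2.5].) If $\dim V^n/V^{n-1}\le n$ for some $n\ge1$, then the growth is at most linear. Hence a finitely generated algebra of GK dimension greater than $1$ satisfies $\dim V^n\ge\binom{n+2}{2}$ for all $n$.

**(F3)** (Small–Warfield [SW].) A finitely generated prime algebra of GK dimension at most $1$ is PI. Its proper quotients are finite-dimensional (see also [KL, Proposition 3.15]).

**(F4)** (Posner's theorem; [MR, §13.6].) The central closure of a prime PI algebra is finite-dimensional over its extended centre.

## 3. The growth of a principal ideal

Products of generic elements, and the automorphism that shifts them, were used for graded algebras in [BS2]. Here we use them to make $B$ act on a vector space over a division ring. This removes the need for a grading.

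**Proof of Theorem 5(1).** Let $v_0=1,v_1,\dots,v_r$ be a basis of $V$. Take indeterminates $\xi_{ia}$ for $i\in\mathbb Z$ and $0\le a\le r$, and put
$$L=F(\xi_{ia}),\qquad B_L=B\otimes_F L,\qquad c_i=\sum_a\xi_{ia}v_a .$$
The algebra $B_L$ is a central localization of a polynomial ring over $B$. It is therefore prime, and it is infinite-dimensional over $L$. Each $c_i$ is monic as a polynomial in $\xi_{i0}$, so it is not a zero divisor.

Let $\sigma$ be the automorphism $\xi_{ia}\mapsto\xi_{i+1,a}$ of $L$, extended to $B_L$ so as to fix $B$. The skew polynomial ring $R=L[t;\sigma]$ is a principal ideal domain on both sides. Let $D$ be its quotient division ring. The rule
$$t\cdot b=c_1\sigma(b)$$
makes $B_L$ an $(R,B)$-bimodule, and
$$t^i\cdot v=c_1c_2\cdots c_i\,v\qquad(v\in B).$$

*Claim: no nonzero $v\in B$ is $R$-torsion.*

Suppose that $v$ is killed by a nonzero polynomial of degree $k$. Then $k\ge1$. By the division algorithm, $E=Rv$ is spanned over $L$ by the elements $c_1\cdots c_iv$ with $0\le i<k$. It contains $c_1\cdots c_Nv$ for every $N$.

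Let $\tau_{ia}$ be the automorphism of $B_L$ that sends $\xi_{ia}$ to $\xi_{ia}+1$ and fixes $B$ and the other indeterminates. For $i\ge k$ it fixes the above spanning set, so it preserves $E$. Applying $\tau_{ia}-1$ to $c_1\cdots c_Nv$ replaces the factor $c_i$ by $v_a$. Doing this successively for $i=k,\dots,N$ gives
$$c_1\cdots c_{k-1}\,v_{a_k}\cdots v_{a_N}\,v\in E$$
for all $N\geq k$ and all indices $a_k,\dots,a_N$. Thus $c_1\cdots c_{k-1}B_Lv\subseteq E$.

Since the $c_i$ are not zero divisors, $B_Lv$ is a nonzero finite-dimensional left ideal. The prime algebra $B_L$ acts faithfully on it, which contradicts $\dim_L B_L=\infty$. This proves the claim.

Put $H=D\otimes_R B_L$, a $(D,B)$-bimodule. The kernel of $B_L\to H$ is the $R$-torsion submodule, so $B$ embeds in $H$. Consider the finite-dimensional $D$-subspaces
$$H_j=D\cdot uV^j,\qquad 0\ne H_0\subseteq H_1\subseteq\cdots .$$

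Suppose $H_j=H_{j+1}$ for some $j$. Then $H_j$ is a right $B$-submodule containing $uB$, and it is faithful because $B$ is prime. So $B$ embeds in the simple Artinian ring of $D$-linear endomorphisms of $H_j$, contrary to the hypothesis.

The chain is therefore strictly increasing. Choose $u_0=u$ and $u_j\in uV^j\setminus H_{j-1}$ for $j\ge1$. These elements are independent over $D$, hence over $R$. Consequently the elements
$$t^i\cdot u_j=c_1\cdots c_i\,u_j\qquad(i+j\le n)$$
are independent over $L$. There are $\binom{n+2}{2}$ of them, and they lie in $M_n(u)\otimes_F L$. ∎

For the second part we need a lemma in linear algebra. Its proof is the usual stability argument for "shrunk subspaces"; compare [FR].

**Lemma 6.** *Let $X,U,Y$ be finite-dimensional subspaces of an algebra, with $\dim XU<\dim X$ and $\dim UY<\dim Y$. Then $xUy=0$ for some nonzero $x\in X$ and $y\in Y$.*

**Proof.** Replace $X$ and $Y$ by subspaces that are minimal subject to the two inequalities. They remain nonzero. For proper subspaces $X'\subset X$ and $Y'\subset Y$, minimality gives
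$$\dim XU/X'U<\dim X/X',\qquad \dim UY/UY'<\dim Y/Y'.$$

Suppose $XUY\ne0$, and choose a linear functional $\varphi$ that does not vanish on it. The subspaces
$$X'=\{x\in X:\varphi(xUY)=0\},\qquad Y'=\{y\in Y:\varphi(XUy)=0\}$$
are proper. The map $Y\to(XU/X'U)^*$ sending $y$ to $a\mapsto\varphi(ay)$ has kernel $Y'$. Hence
$$\dim Y/Y'\le\dim XU/X'U<\dim X/X'.$$
By symmetry $\dim X/X'<\dim Y/Y'$, a contradiction. So $XUY=0$. ∎

**Proof of Theorem 5(2).** The left annihilators in $\operatorname{Mat}_s(D)$ of the spaces $V^ju$ form a descending chain of left ideals. This ring has length $s$, so the terms with indices $j$ and $j+1$ coincide for some $j\le s$.

For this $j$, let $I$ be the left annihilator of $V^ju$ in $B$. Then $IV^{j+1}u=0$, so $IV\subseteq I$. Thus $I$ is a two-sided ideal with $Iu=0$, and $I=0$ by primeness.

We have shown that $xV^su\ne0$ for all nonzero $x,u\in B$. Apply this twice to $U=V^suV^s$: first choose $0\ne u'\in xV^su$, and then note that $u'V^sy\ne0$. Hence $xUy\ne0$ for all nonzero $x,y\in B$.

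By Lemma 6, one of $V^nU$ and $UV^n$ has dimension at least $\dim V^n$. Both lie in $M_{n+2s}(u)$. ∎

Theorem 5 and (F2) give the following.

**Corollary 7.** *If $B$ is a finitely generated prime algebra with $\operatorname{GKdim}B>1$, there is $c\ge0$ such that $\dim M_{n+c}(u)\ge\binom{n+2}{2}$ for all $u\ne0$ and all $n\geq 0$. One can take $c=0$ if $B$ does not embed in a simple Artinian ring.*

## 4. The lower bounds

**Proof of Theorem 1.** The $Z$-algebra $B=ZA$ is prime, is not PI, and has frame $ZV$. By (F3), its GK dimension over $Z$ exceeds $1$. Let $c$ be the constant of Corollary 7 for $B$. If $A$ does not embed in a simple Artinian ring, then neither does $B$, and we take $c=0$.

Let $0\ne u\in A$, and let $z_1,\dots,z_k\in Z$ be independent over $K$, with all $z_au\in A$. By Corollary 7, the $K$-space $M_{n+c}(u)$ contains $\binom{n+2}{2}$ elements that are independent over $Z$. Their products with $z_1,\dots,z_k$ are independent over $K$. Since $z_aM_{n+c}(u)=M_{n+c}(z_au)$, we obtain
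$$\dim_K\sum_{a=1}^k M_{n+c}(z_au)\ \ge\ k\binom{n+2}{2}. \tag{2}$$

Choose $u$ and the $z_a$ so that $k=\zeta(m)$ and the elements $z_au$ form a basis of $Zu\cap V^m$. Then the space in (2) lies in $V^{m+n+c}$. ∎

**Proof of Theorem 2, apart from the examples.** Let $z_1,\dots,z_d\in Z$ be algebraically independent. Choose $u\ne0$ and $p\ge1$ with $u,z_1u,\dots,z_du\in V^p$.

Let $v$ be a nonzero product (1) with $k=\nu_u(n)$. As in [BS1], replace some of the factors $u$ by factors $z_iu$. This shows that
$$z_1^{\alpha_1}\cdots z_d^{\alpha_d}\,v\in V^{pn}\qquad\text{whenever }\alpha_1+\dots+\alpha_d\le k .$$
Hence $\zeta(pn)\ge\binom{k+d}{d}$, and Theorem 1 gives
$$\gamma\big((p+1)n+c\big)\ \ge\ \frac{n^2\,\nu_u(n)^d}{2\,d!}. \tag{3}$$
Taking logarithms, we get $\operatorname{GKdim}A\ge2+d\,\theta(u)\ge2+d\,\theta(A)$.

Now let $u$ be any element for which $AuA$ is not locally nilpotent. For some $r$, all powers of $V^ruV^r$ are nonzero. Thus
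$$\nu_u(n)\ge\lfloor n/(2r+1)\rfloor , \tag{4}$$
and $\theta(u)=1$. So $\theta(A)=1$ if $A$ has no nonzero locally nilpotent ideal. ∎

**Proof of necessity in Theorem 3.** Fix a $Z$-basis of $ZA$. Since $A$ has countable dimension over $K$, the coordinates of all elements of $A$ lie in a subfield $Z_0\subseteq Z$ that is countably generated over $K$. Every $z\in Z$ satisfies $za=a'$ for some $a,a'\in A$ with $a\ne0$. Comparing coordinates gives $z\in Z_0$. So $Z$ is countably generated.

In Theorem 1, let $n\to\infty$ and then $m\to\infty$. This gives $\liminf\gamma(n)/n^2\ge[Z:K]/2$, which proves necessity in (a).

If $A$ has no nonzero locally nilpotent ideal, then (3), (4) and the monotonicity of $\gamma$ give $\liminf\gamma(n)/n^{d+2}>0$ for every integer $0\le d\le\operatorname{trdeg}_K Z$. (This last bound is also implicit in [BS1].) ∎

**Proof of Theorem 4.** Let $P_1,\dots,P_r$ be distinct primes whose quotients have GK dimension at least $2$. Number them so that $P_j\not\subseteq P_i$ for $j<i$. Put $J_0=A$ and $J_i=P_1\cap\dots\cap P_i$. Since $P_i$ is prime, the image $\bar J$ of $J_{i-1}$ in $\bar A=A/P_i$ is nonzero.

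Fix positive integers $k_i\le w(P_i)$. We claim that
$$\dim_K\frac{J_{i-1}\cap V^N}{J_i\cap V^N}\ \ge\ \frac{k_i}{2}N^2-O(N). \tag{5}$$

Suppose first that $\bar A$ is not PI. Choose $K$-independent elements $z_1,\dots,z_{k_i}\in Z(\bar A)$ and a nonzero ideal $I$ of $\bar A$ with all $z_aI\subseteq\bar A$. Take $0\ne\bar u\in I\bar J$. Each $z_a\bar u$ lies in $\bar J$, so for some fixed $m$ it lifts to an element $u_a\in J_{i-1}\cap V^m$. Then
$$\sum_a M_{n+c}(u_a)\subseteq J_{i-1}\cap V^{m+n+c},$$
where $c$ is the constant for $\bar A$. By (2), the image of this space in $\bar A$ has dimension at least $k_i\binom{n+2}{2}$. This proves (5) in this case.

If $\bar A$ is PI, then $k_i=1$. The same argument works, using Corollary 7 over $K$ and any nonzero $\bar u\in\bar J$.

Summing (5) over $i$ gives $\kappa\ge\frac12\sum k_i$. As the primes and the $k_i$ were arbitrary, the stated inequality follows.

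Finally, consider a chain of primes. At most $2\kappa$ of its terms have a quotient of GK dimension at least $2$. By (F2), the other quotients have GK dimension at most $1$. There are at most two of these, by (F3) and because a finite-dimensional prime algebra is simple. So the chain has length at most $2\kappa+1$. ∎

## 5. Algebras with prescribed extended centre

Our construction develops the words with long gaps used by Zelmanov [Ze], by Smoktunowicz and Vishne [SV], and in [BS1]. We attach scalars to the gaps.

Let $\omega=\omega_0\omega_1\cdots$ be an infinite word in $x,y$, with $\omega_0=x$ and with no factor (consecutive subword) $xx$. A *gap* is a maximal run of $y$'s. Call $\omega$ *marked* if there are prefixes $b_m$ ending in $x$, with $|b_m|\to\infty$, and integers $q_m\to\infty$, such that:

* **(M1)** every gap of $b_m$ is shorter than $q_m$;
* **(M2)** $\omega$ has a gap of length $q_m$, and every gap of that length is immediately followed by $b_my^{q_m}$.

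Then $w_m=xy^{q_m}b_my^{q_m}$ is a factor of $\omega$. Each prefix $b_m$ has a second occurrence disjoint from the first. Hence, for every factor $w$, some word $wvw$ is a factor.

Let $F/K$ be a field extension. Choose functions $\mu_0=1,\mu_1,\dots,\mu_r$ from the set of gap lengths of $\omega$ to $F$, whose values generate $F$ as a field over $K$. On the $F$-space with basis $e_1,e_2,\dots$, define $F$-linear operators $y,x_0,\dots,x_r$, acting on the right:

* if $\omega_i=y$, then $e_iy=e_{i+1}$ and $e_ix_s=0$;
* if $\omega_i=x$ and the gap just before it has length $\ell$, then $e_iy=0$ and $e_ix_s=\mu_s(\ell)e_{i+1}$.

Write $x=x_0$. Let $A$ be the $K$-algebra generated by these operators, and let $V$ be the $K$-span of $1$ and the generators. Let $FA$ be the $F$-span of $A$. A word in $x,y$ is a nonzero operator exactly when it is a factor of $\omega$.

For $h\in FA$, let $h_{ik}$ be the coefficient of $e_k$ in $e_ih$. If $h\ne0$, then $h_{ik}\ne0$ for some $1\le i\le k$.

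**Lemma 8.** *Let $\omega$ be marked. Fix $1\le i\le k$ and a finite set $\mathcal H\subset FA$. For all large $m$ there are words $a,a'$ in $x,y$ such that $aha'=h_{ik}w_m$ for every $h\in\mathcal H$.*

**Proof.** Write the elements of $\mathcal H$ as $F$-linear combinations of monomials in the generators. Take $m$ so large that $|b_m|>k$ and all these monomials have length less than $q_m$. Put
$$a=xy^{q_m}\omega_0\cdots\omega_{i-1},\qquad a'=\omega_k\cdots\omega_{|b_m|-1}y^{q_m}.$$
By linearity we may assume that $h$ is a monomial of length $\ell<q_m$. We compare the two sides on a basis vector $e_p$.

If $e_pa=0$, both sides vanish, because $a$ is a prefix of $w_m$. Otherwise $a$ reads a gap of length exactly $q_m$. By (M2), a copy of $b_my^{q_m}$ begins at position $p'=p+1+q_m$, and $e_pa=e_{p'+i}$.

Suppose $e_{p'+i}ha'\ne0$. The final factor $xy^{q_m}$ of $a'$ is then read starting at position $p'+j$, where
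$$j=|b_m|-1+(i+\ell-k),\qquad 0\le j<|b_m|+q_m .$$
By (M1), the only $x$ in this copy of $b_my^{q_m}$ that is followed by $y^{q_m}$ is the last letter of $b_m$. Hence $\ell=k-i$. So if $\ell\ne k-i$, both sides vanish on $e_p$.

If $\ell=k-i$, then $h$ reads the same letters and weights from position $p'+i$ as from position $i$. Indeed, all these letters and the gaps preceding them lie inside $b_m$. Therefore $e_{p'+i}h=h_{ik}e_{p'+k}$, and $e_paha'=h_{ik}e_pw_m$. ∎

**Proposition 9.** *If $\omega$ is marked, then $A$ is prime and not PI, and $Z(A)\cong F$ over $K$.*

**Proof.** By Lemma 8, any two nonzero ideals of $A$ contain nonzero $F$-multiples of the same $w_m$. Some word $w_mvw_m$ is nonzero, so the product of the ideals is nonzero. Thus $A$ is prime. The same argument shows that $FA$ is prime.

For $\lambda\in F$, consider the ideal $I_\lambda=\{a\in A:\lambda a\in A\}$. The elements $\lambda$ with $I_\lambda\ne0$ form a subfield containing $K$, because
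$$I_\lambda I_{\lambda'}\subseteq I_{\lambda-\lambda'}\cap I_{\lambda\lambda'},\qquad \lambda I_\lambda\subseteq I_{\lambda^{-1}}\quad(\lambda\neq0).$$
This subfield contains every $\mu_s(\ell)$, since $xy^\ell x_s=\mu_s(\ell)\,xy^\ell x$. So it equals $F$. By (F1), multiplication by $\lambda$ on $I_\lambda$ defines a $K$-embedding $\iota:F\to Z(A)$.

Let $z\in Z(A)$, and write $zh=h'$ with $h,h'\in A$ and $h\ne0$. Choose $i,k$ with $h_{ik}\ne0$, and put $\lambda=h'_{ik}/h_{ik}$. Lemma 8 gives words $a,a'$ with
$$z\,(aha')=ah'a'=\lambda\,(aha'),\qquad aha'\ne0 .$$
As $Z(A)$ is a field, $z=\iota(\lambda)$. So $\iota$ is onto.

Suppose that $A$ is PI. By (F4) there is a nontrivial relation $\sum_j\iota(\lambda_j)y^j=0$ in the central closure. The element $\sum_j\lambda_jy^j$ of $FA$ then annihilates the nonzero ideal $\bigcap_j I_{\lambda_j}$ of $A$. Since $FA$ is prime, this element is zero. But the operators $y^j$ are independent over $F$, because the gaps of $\omega$ are unbounded. This is a contradiction. ∎

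To estimate growth, let $w$ be a factor of $\omega$ containing $k$ letters $x$. Let $\delta(w)$ be the dimension of the $K$-span of the monomials obtained from $w$ by replacing each $x$ by some $x_s$. Then
$$\gamma(n)\le\sum_{w\text{ a factor},\ |w|\le n}\delta(w),\qquad \delta(w)\le(r+1)^k . \tag{6}$$

Replacing any $x$ other than the first by $x_s$ only multiplies the operator by $\mu_s(\ell)$, where $\ell$ is the length of the preceding gap. Suppose that a $K$-subspace $\Lambda\subseteq F$ contains $1$ and all the weights of the gaps between consecutive $x$'s of $w$. Then
$$\delta(w)\le(r+1)\dim_K\Lambda^k . \tag{7}$$

## 6. Sharpness

### Finite extensions

**Example 10.** Let $[F:K]<\infty$, and let $A=F\langle S,T\mid ST=1\rangle$ be the Jacobson algebra. It is well known that $A$ is prime with $F$-basis $\{T^iS^j\}$. Every nonzero ideal contains the idempotent $e=1-TS$, and $eAe=Fe$. The elements $T^ieS^j$ form an infinite system of matrix units.

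Thus $A$ is not PI and has no nonzero nil ideal. For $z\in Z(A)$ we have $ze\in A$ by (F1), so $ze\in eAe=Fe$. Hence $Z(A)=F$. For the $K$-frame $V=F+FS+FT$ and $m,n\ge1$,
$$\gamma(n)=[F:K]\binom{n+2}{2},\qquad \zeta(m)=[F:K]=2\kappa .$$
So the leading constant in Theorem 1 and the constant $2$ in Theorem 4 cannot be improved. This also proves sufficiency in Theorem 3 for finite extensions.

### The examples in Theorem 2

Put $Q_m=2^{m/\theta}$ if $\theta>0$, and $Q_m=2^{m^2}$ if $\theta=0$. Let $q_m=\lceil Q_m\rceil$, and define
$$b_1=x,\qquad b_{m+1}=b_my^{q_m}b_m . \tag{8}$$
For each $m$, the limit word $\omega$ consists of copies of $b_m$ separated by gaps of length at least $q_m$. Since the $q_m$ increase strictly, $\omega$ is marked. The word $b_m$ has $2^{m-1}$ letters $x$. From $Q_{m+1}\ge2Q_m$ we get $|b_m|\le mQ_m$ by induction.

Take $F=K(z_1,\dots,z_d)$ purely transcendental, $r=d$, and constant weights $\mu_s=z_s$ for $1\le s\le d$. By Proposition 9, $A$ is prime and not PI, with extended centre $F$.

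*Upper bounds.* For $n>q_1$, let $m$ be least with $q_m\ge n$. Then $q_{m-1}<n$, so
$$m=O(\log n),\qquad |b_m|\le2mn,\qquad 2^{m-1}\le n^{\theta+o(1)} .$$
Every factor of length at most $n$ occurs in $y^nb_my^n$. Hence there are $O(n^2\log n)$ such factors, and each has at most $2^{m-1}$ letters $x$. This gives $\theta(x)\le\theta$. By (6) and (7), it also gives $\gamma(n)\le n^{2+\theta d+o(1)}$.

*Lower bounds.* Let $u\ne0$. By Lemma 8, $aua'=\alpha w_j$ for some words $a,a'$, some $j$, and some $\alpha\in F^\times$. The word $w_j$ occurs in some $b_M$, so for $m\ge M$ it has $2^{m-M}$ disjoint occurrences in $b_m$. Replacing these by $aua'$ gives a nonzero product. Thus
$$\nu_u(Cmq_m)\ge2^{m-M}$$
for an integer $C$ independent of $m$, and so $\theta(u)\ge\theta$.

It follows that $\theta(A)=\theta$. The inequality of Theorem 2 now gives $\operatorname{GKdim}A=2+\theta d$.

Finally, $AxA$ is locally nilpotent. The space $(V^pxV^p)^N$ is spanned by monomials whose underlying words have at least $N$ letters $x$, with all gaps between them of length at most $2p$. If $q_m>2p$ and $N>2^{m-1}$, no such word is a factor of $\omega$. This completes the proof of Theorem 2. ∎

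### Sufficiency in Theorem 3 for infinite extensions

Write $F=K(\lambda_1,\lambda_2,\dots)$, and take $r=1$. Put
$$g(n)=\inf_{k\ge n}f(k)/k^2 .$$
This function is positive, nondecreasing and unbounded. It suffices to achieve $\gamma(n)=O(n^2g(n))$.

In both constructions, $\mathcal L_m$ denotes the set of finite factors of $\cdots yyy\,b_m\,yyy\cdots$. The *level* of a factor of $\omega$ is the least $m$ for which it belongs to $\mathcal L_m$. Since $b_1=x$, the factors of level $1$ contribute $O(n^2)$ to (6).

**Part (a).** Use the words (8), choosing $q_m>|b_m|$ so large that $g(q_m)\ge2^m2^{2^m}$. Put $\mu_1(q_m)=\lambda_m$. The limit word is marked, so Proposition 9 applies.

A factor of level $m+1$ contains the central $xy^{q_m}x$ of $b_{m+1}$. It is determined by how far it extends to the left and right. So there are at most $n^2$ such factors of length at most $n$, and there are none unless $q_m\le n$. For each of them,
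$$\delta(w)\le2^{2^m}\le2^{-m}g(n).$$
Summing over $m$ gives $\gamma(n)=O(n^2g(n))$.

**Part (b).** If $d=\operatorname{trdeg}_K F$ satisfies $1\le d<\infty$, redefine $g(n)=n^d$. By hypothesis it still suffices to achieve $\gamma(n)=O(n^2g(n))$. Put
$$\Lambda_m=K+K\lambda_1+\dots+K\lambda_m,\qquad \eta_m(k)=\dim_K\Lambda_m^{\lfloor k\rfloor}.$$
For fixed $m$, $C\ge1$ and $\varepsilon>0$, every sufficiently large $q$ satisfies
$$\eta_m(Cn/q)\le\varepsilon g(n)\qquad\text{for all }n\ge q. \tag{9}$$
There are three cases to check:

* If $F/K$ is algebraic, then $\eta_m$ is bounded and $g\to\infty$.
* If $1\le d<\infty$, then $\eta_m(k)=O(k^d)$ and $g(n)=n^d$.
* If $d=\infty$, then $\eta_m$ is polynomially bounded, while $g$ grows faster than every polynomial.

*The word.* Fix a sequence of positive integers $j(m)\le m$ that takes every value infinitely often. Start with $b_1=x$. Given $b_m$, write $j=j(m)$ and make the following choices in order.

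1. By (9), choose $q_m>|b_m|$ such that $\eta_m(2|b_m|n/q_m)\le2^{-m}g(n)$ for all $n\ge q_m$.
2. Choose $N_m\ge m$ such that $\ell_m=N_mq_j$ satisfies $g(\ell_m)\ge2g(\ell_{m-1})$, with no condition if $m=1$. Put $\pi_m=(b_jy^{q_j})^{N_m}b_j$.
3. Choose $p_m>q_m$ with $g(p_m)\ge2^m2^{|b_m|+|\pi_m|}$. Put $b_{m+1}=b_my^{p_m}\pi_m$.

Then $q_1<p_1<q_2<p_2<\cdots$. Let $\omega$ be the limit of the $b_m$, and set $\mu_1(q_m)=\lambda_m$ and $\mu_1(p_m)=1$.

*The word is marked.* Condition (M1) holds because $q_m>|b_m|$. Every $q_i$ occurs as a gap length, since $i=j(m)$ for some $m$.

For the rest of (M2), we show by induction on $m$ that in $b_myyy\cdots$ every gap of length $q_i$ is followed by $b_iy^{q_i}$. The word $b_{m+1}yyy\cdots$ is made of blocks $b_k$ with $k\le m$, each followed by at least $q_k$ letters $y$. A gap of length $q_i$ inside such a block has $i<k$, so the induction hypothesis applies to it. The only other gaps of length $q_i$ are those separating the blocks of $\pi_m$, and for these the assertion is immediate. Since $b_m$ is followed in $\omega$ by $y^{p_m}$, (M2) follows.

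By Proposition 9, $A$ is prime and not PI, with extended centre $F$.

*There is no nonzero nil ideal.* By Lemma 8, a nonzero ideal contains some $\alpha w_m$ with $\alpha\in F^\times$. The word $w_m$ is a factor of some $b_j$, so the ideal contains $\alpha b_jy^{q_j}$. Every power of $b_jy^{q_j}$ is a factor of $\omega$, so this element is not nilpotent.

*Growth.* Let $w$ be a factor of length at most $n$ and of level $m+1$, and put $j=j(m)$. Fix an occurrence of $w$ in $\cdots yy\,b_my^{p_m}\pi_m\,yy\cdots$. There are three cases.

**(I)** The occurrence covers the central $xy^{p_m}x$. Then $p_m\le n$, and there are at most $n^2$ such words for each $m$. By (6) and choice 3, each has $\delta(w)\le2^{-m}g(n)$. The total contribution over all $m$ is at most $n^2g(n)$.

Otherwise, since $w\notin\mathcal L_m$, the occurrence lies in $y^{p_m}\pi_m\,yy\cdots$. Since $w\notin\mathcal L_j$, it meets at least two of the blocks $b_j$ of $\pi_m$, so $q_j\le n$. All weights of gaps between its letters $x$ lie in $\Lambda_j$.

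**(II)** The occurrence covers all of $\pi_m$. Then $\ell_m\le n$, and there are at most $n^2$ such words for each $m$. Each has at most $(N_m+1)|b_j|\le2|b_j|\ell_m/q_j$ letters $x$. By (7) and choice 1,
$$\delta(w)\le2^{1-j}g(\ell_m)\le g(\ell_m).$$
By choice 2, $\sum_{\ell_m\le n}g(\ell_m)\le2g(n)$. The total contribution is at most $2n^2g(n)$.

**(III)** The occurrence does not cover all of $\pi_m$. Then $w$ is a factor of one of the words
$$\cdots yyy\,(b_jy^{q_j})(b_jy^{q_j})\cdots,\qquad \cdots(y^{q_j}b_j)(y^{q_j}b_j)\,yyy\cdots .$$
These depend only on $j$, and their periodic parts have period $|b_j|+q_j\le2n$. In each word, at most $3n$ choices of an endpoint and $n$ choices of length account for all such factors. So there are at most $6n^2$ words $w$ for each $j$, taking all $m$ with $j(m)=j$ together.

Each such $w$ meets at most $n/q_j+1\le2n/q_j$ blocks $b_j$. By (7) and choice 1, $\delta(w)\le2^{1-j}g(n)$. The total contribution over all $j$ is at most $12n^2g(n)$.

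Adding the three cases gives $\gamma(n)=O(n^2g(n))$. This completes the proof of Theorem 3. ∎
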